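\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,bm,hyperref}

\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\diamondsuit$}\par\smallskip}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{clm}{Claim}

\def\vph{\varphi}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\prism{K_2\,\square\,K_3}

\title{A Short Proof that List Colorings of Regular Graphs\\ are Kempe Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kempe swap exchanges two colors on one component of the subgraph that those
colors induce. Cranston and Mahmoud proved that if $G$ is a connected graph with
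maximum degree $\Delta\ge 3$, and each vertex has a list of $\Delta$ colors, then
$G$ can be colored from these lists, and any two such colorings are joined by
Kempe swaps that respect the lists. The only exceptions are $K_{\Delta+1}$ and
$\prism$ with all lists equal.

We give a short proof of this theorem. It has no cases on the connectivity of
$G$, and it quotes only Brooks' Theorem and its classical version for degree
lists. In particular, it contains a short proof of Mohar's Conjecture on regular
graphs, including the cubic case, which the original proof takes from work of
Feghali, Johnson, and Paulusma.
\end{abstract}

\section{Introduction}

Given a proper coloring of a graph, an \emph{$\alpha,\beta$-component} is a
component of the subgraph induced by the vertices colored $\alpha$ or $\beta$.
Exchanging $\alpha$ and $\beta$ on such a component is a \emph{Kempe swap}. A
basic question in reconfiguration asks when Kempe swaps suffice to get from every
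$k$-coloring of a graph to every other.

Las Vergnas and Meyniel~\cite{LVM} showed that they suffice in every
$(k-1)$-degenerate graph, and Mohar~\cite{Mohar} conjectured that they also
suffice in $k$-regular graphs. Feghali, Johnson, and Paulusma~\cite{FJP} settled
the case $k=3$, where the prism $\prism$ is the only connected counterexample.
Bonamy, Bousquet, Feghali, and Johnson~\cite{BBFJ} settled all $k\ge 4$;
see~\cite{BDL} for a quantitative version. Cranston and Mahmoud~\cite{CM} then
extended both results to list coloring, and it is their theorem that we reprove.
Later Chakraborty, Feghali, and Mahmoud~\cite{CFM}, and Wang~\cite{Wang}, allowed
smaller lists at vertices of smaller degree, in 4-connected and 3-connected
graphs respectively. Both of those papers use the theorem of~\cite{CM}, and we
know of no earlier second proof of it.

Graphs are finite and simple, and we identify a vertex set with the subgraph it
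induces. A \emph{$k$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $k$
colors. An \emph{$L$-coloring} is a proper coloring that colors each vertex from
its list. When $L$ is clear, we just say \emph{coloring}. Two colorings are
\emph{equivalent} if they are joined by a sequence of Kempe swaps that passes
only through $L$-colorings. As in~\cite{CM}, a set of pairwise equivalent
colorings \emph{mixes}, and $G$ is \emph{$L$-swappable} if the set of all its
$L$-colorings is nonempty and mixes. We write $\LL_{v,\alpha}$ for the set of
colorings of $G$ that use $\alpha$ on $v$.

It is convenient to perform several swaps at once. Two colorings of the same graph
\emph{differ by an $\alpha,\beta$-move} if each vertex where they disagree is
colored $\alpha$ in one and $\beta$ in the other. These vertices form a union of
$\alpha,\beta$-components, which we can swap one at a time, so the two colorings
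are equivalent. A set $\FF$ of colorings is \emph{linked} if any two of its
members are joined by a sequence of moves that stays in $\FF$. Thus, every linked
set mixes.

Given a coloring of a set $T\subseteq V(G)$, a color is \emph{available} at a
vertex $u\notin T$ if it lies in $L(u)$ and appears on no neighbor of $u$. Our
main tool is the argument of Las Vergnas and Meyniel, which was adapted to lists
in~\cite{CM}. We state it for an arbitrary linked set.

\begin{lem}
\label{lift-lem}
Let $\FF$ be a linked set of colorings of $T$, and fix $u\notin T$. If every
member of $\FF$ extends to $u$, then the set of all extensions of members of
$\FF$ to $T+u$ is linked.
\end{lem}
\begin{proof}
Two extensions of the same coloring differ by a move. So it suffices to show that
if $\tau,\tau'\in\FF$ differ by an $\alpha,\beta$-move, then so do some of their
extensions. Let $\gamma$ and $\gamma'$ be available at $u$ under $\tau$ and
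$\tau'$, respectively. If $\gamma,\gamma'\in\{\alpha,\beta\}$, then we use these
colors. Otherwise, say $\gamma\notin\{\alpha,\beta\}$. Now $\tau$ and $\tau'$ use
$\gamma$ on the same vertices, so we can extend both by $\gamma$.
\end{proof}

Suppose that $|L(u)|\ge d(u)$ for all $u$. Each uncolored vertex then has at least
as many available colors as uncolored neighbors; if it has more, it has
\emph{slack}. So $u$ has slack if $|L(u)|>d(u)$, or two neighbors of $u$ have the
same color, or some neighbor of $u$ has a color outside $L(u)$. Coloring further
vertices never destroys slack.

\begin{cor}
\label{slack-cor}
Suppose that $|L(u)|\ge d(u)$ for all $u\in V(G)$, that $G-T$ is connected, and
that $v\in V(G)\setminus T$. Let $\FF$ be a linked set of colorings of $T$, each
of which gives $v$ slack. Then every member of $\FF$ extends to $G$, and the set
of all these extensions is linked.
\end{cor}
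\begin{proof}
Add the vertices of $G-T$ one at a time, starting with those farthest from $v$ in
$G-T$, and apply Lemma~\ref{lift-lem} at each step. A color is always available,
because $v$ has slack and every other vertex has an uncolored neighbor when its
turn comes.
\end{proof}

Often $\FF$ is a single coloring. Applying the corollary to $G[T\cup D]$ shows
that a coloring of $T$ extends to each component $D$ of $G-T$ in which some vertex
has slack. Here is the theorem that we prove.

\begin{mainthm}[Cranston and Mahmoud~\cite{CM}]
Let $G$ be a connected graph with maximum degree $\Delta\ge 3$, and let $L$ be a
$\Delta$-assignment. Then $G$ is $L$-swappable, unless all lists are equal and
$G$ is $K_{\Delta+1}$ or $\prism$.
\end{mainthm}

When $G$ is not regular, this is Corollary~\ref{slack-cor} with $T=\emptyset$.
For regular graphs we also need a classical result of Borodin~\cite{Borodin} and
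of Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. A connected graph is a \emph{Gallai
tree} if all of its blocks are cliques or odd cycles. An \emph{endblock} is a
block that contains at most one cut-vertex.

\begin{thmA}[\cite{Borodin,ERT}]
If a connected graph $D$ is not a Gallai tree and $|L(u)|\ge d_D(u)$ for all
$u\in V(D)$, then $D$ has an $L$-coloring.
\end{thmA}

This includes Brooks' Theorem~\cite{Brooks}: for $k\ge 3$, every connected
$k$-regular graph other than $K_{k+1}$ is $k$-colorable. We quote nothing else.

The proof in~\cite{CM} builds a catalogue of graphs that are swappable for all
degree lists, and shows that this property passes from an induced subgraph to any
connected graph containing it. It then treats connectivity 1, 2, 3, and at least 4
in turn, relying on~\cite{FJP} for cubic graphs with equal lists. We avoid all of
these steps. Call a clique $Q$ of a $k$-regular graph $G$ \emph{removable} if
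$|Q|=k$ and $G-Q$ is connected. In Section~\ref{swap-sec} we handle graphs with a
removable clique. In Section~\ref{extend-sec} we show that when certain small
precolorings fail to extend, the obstruction yields such a clique. In
Section~\ref{main-sec} we finish the proof. If the lists are not all equal, then
we work with the edges whose ends have different lists. If they are all equal,
then we work in the neighborhood of a single vertex, given by an extremal choice.

Several ingredients come from earlier work. Sorting colorings by which two
neighbors of a vertex share a color goes back to~\cite{FJP,BBFJ}. The sets
$\LL_{v,\alpha}$, and the way we compare overlapping pairs when $T\ne Z$ in
Theorem~\ref{equal-thm}, are from~\cite{CM}; our Lemma~\ref{clique-lem} extends
the lemma on complete graphs in that paper. Special colors, and the observation
that a forbidden swap reveals one, appear in~\cite{CFM}. Endblocks of uncolorable
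Gallai trees are also exploited in~\cite{Wang}. Deleting a $k$-clique and joining
two of its neighbors is a step in Rabern's proof of Brooks'
Theorem~\cite{Rabern}. Our extremal choice is a standard way to find a simplicial
vertex in a chordal graph; compare the moplexes of Berry and Bordat~\cite{BB}.

\section{Swappability Lemmas}
\label{swap-sec}

From now on, $G$ is connected and $k$-regular, $k\ge 3$, and $L$ is a
$k$-assignment. When all lists are equal, we take them to be
$[k]:=\{1,\ldots,k\}$. Note that each vertex of a removable clique has exactly
one neighbor outside the clique.

\begin{lem}
\label{clique-lem}
If $G$ has a removable clique $Q$ whose lists are not all equal, then $G$ is
$L$-swappable. In particular, $K_{k+1}$ is $L$-swappable unless all its lists are
equal.
\end{lem}
\begin{proof}
The graph $G-T$ is connected for every $T\subseteq Q$, so we can use
Corollary~\ref{slack-cor} with any such $T$. For $v\in Q$, let $\cA_v$ be the set
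of colorings that use on $Q$ some color outside $L(v)$. We first show that
$\cA_v$ mixes. It is the union of the sets $\LL_{u,\alpha}$ with $u\in Q$ and
$\alpha\in L(u)\setminus L(v)$. Each of these is nonempty and mixes, since
coloring $u$ with $\alpha$ gives $v$ slack. Consider two of them,
$\LL_{u,\alpha}$ and $\LL_{u',\alpha'}$.

If $u=u'$, then their union mixes by Corollary~\ref{slack-cor} with $T=\{u\}$. If
$u\ne u'$ and $\alpha\ne\alpha'$, then they intersect, by the corollary with
$T=\{u,u'\}$. So assume that $u\ne u'$ and $\alpha=\alpha'$. If $L(u)$ or $L(u')$
has a second color outside $L(v)$, then this color gives a third set, which mixes
with both by the previous two cases. Otherwise, $L(u)$ and $L(u')$ each contain
$k-1$ colors of $L(v)$. Since $k\ge 3$, they share a color $\gamma\in L(v)$. The
two colorings of $\{u,u'\}$ with $\alpha$ and $\gamma$ differ by a move, and both
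give $v$ slack, so the corollary applies again. Thus, $\cA_v$ mixes.

Now fix $v,w\in Q$ with $L(v)\ne L(w)$. Every coloring uses $k$ colors on $Q$, so
it lies in $\cA_v\cup\cA_w$. Let $u$ be a third vertex of $Q$; by symmetry, assume
$L(u)\ne L(v)$. Color $u$ from $L(u)\setminus L(v)$ and color $v$ from
$L(v)\setminus L(w)$. This gives $w$ slack, so it extends to a coloring in
$\cA_v\cap\cA_w$.
\end{proof}

The prism enters the proof only in the first claim of the next lemma.

\begin{lem}
\label{equal-clique-lem}
If all lists are equal, $G$ has a removable clique $Q$, and
$G\notin\{K_{k+1},\prism\}$, then $G$ is $L$-swappable.
\end{lem}
\begin{proof}
By Brooks' Theorem, $G$ has a coloring. Let $H:=G-Q$. Denote the vertices of $Q$
by $q_1,\ldots,q_k$, let $u_i$ be the neighbor of $q_i$ in $H$, and let
$U:=\{u_1,\ldots,u_k\}$. No coloring of $G$ is constant on $U$, since every color
appears on $Q$. Call a coloring \emph{rainbow} if $k=3$ and it uses three colors
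on $U$.

\begin{clm}
\label{rainbow-clm}
Every coloring of $G$ is equivalent to one that is not rainbow.
\end{clm}
\begin{clmproof}
Let $\vph$ be rainbow. The $u_i$ are then distinct, so contracting $Q$ gives a
simple cubic graph. This graph is not $K_4$, because $G\ne\prism$. So Brooks'
Theorem gives a coloring $\pi$ of $H$ with at most two colors on $U$. By
Corollary~\ref{slack-cor} with $T=\emptyset$, some sequence of Kempe swaps in $H$
leads from $\vph|_H$ to $\pi$.

In any rainbow coloring, sending the color of each $q_i$ to the color of $u_i$
permutes the three colors with no fixed point, and hence cyclically. So the three
edges $q_iu_i$ get three different pairs of colors, and no
$\alpha,\beta$-component of $G$ contains two $\alpha,\beta$-components of $H$.
Thus, we can copy the swaps of our sequence in $G$ for as long as the coloring is
rainbow. It stops being rainbow by the end of the sequence.
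\end{clmproof}

\begin{clm}
\label{fiber-clm}
If two colorings of $G$ agree on $H$ and are not rainbow, then they are
equivalent.
\end{clm}
\begin{clmproof}
Their common restriction to $H$ leaves $k-1$ colors available at each $q_i$, and
these lists are not all equal. If $k\ge 4$, then we apply Lemma~\ref{clique-lem}
to the $(k-1)$-regular graph $Q$ with these lists; each move in $Q$ is also a move
in $G$. If $k=3$, then exactly two of the $u_i$, say $u_1$ and $u_2$, share a
color. This color must be used on $q_3$. So the two colorings differ at most by
exchanging the colors of $q_1$ and $q_2$.
\end{clmproof}

Consider colorings $\vph$ and $\psi$ of $G$. By Claim~\ref{rainbow-clm}, we assume
that neither is rainbow. Some two vertices of $U$ have distinct colors in both
$\vph$ and $\psi$. (Pick $u,u'\in U$ with $\vph(u)\ne\vph(u')$. If
$\psi(u)=\psi(u')$, then pick $u''\in U$ with $\psi(u'')\ne\psi(u)$; under $\vph$,
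it differs from $u$ or from $u'$.) Say these vertices are $u_1$ and $u_2$.

Form $H'$ from $H$ by adding the edge $u_1u_2$, if it is absent. Now $H'$ is
connected and has maximum degree at most $k$. Since $k\ge 3$ edges join $Q$ to
$H$, some vertex of $H'$ has degree less than $k$. So the set of colorings of $H'$
is linked, by Corollary~\ref{slack-cor}. Extend each of them by giving $q_2$ the
color of $u_1$. This yields a linked set of colorings of $V(H)+q_2$, each of which
gives $q_1$ slack. By Corollary~\ref{slack-cor}, they all extend to $G$, and the
set of extensions mixes. One extension agrees with $\vph$ on $H$, and one agrees
with $\psi$ on $H$. So $\vph$ and $\psi$ are equivalent, by
Claim~\ref{fiber-clm}.
\end{proof}

\section{Extendable Precolorings}
\label{extend-sec}

Given a coloring of a nonempty set $T$, call a component of $G-T$ \emph{stuck} if
the coloring does not extend to it.

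\begin{lem}
\label{stuck-lem}
A stuck component $D$ is a Gallai tree in which no vertex has slack and every
non-cut-vertex has a neighbor in $T$. If $G-D$ is connected, then every endblock
of $D$ isomorphic to $K_k$ is a removable clique.
\end{lem}
\begin{proof}
By Corollary~\ref{slack-cor}, no vertex of $D$ has slack. By Theorem~A, applied to
the lists of available colors, $D$ is a Gallai tree. So each block of $D$ is
regular, and its degree is less than $k$, since $G$ is connected and $D\ne G$.
Thus, every non-cut-vertex has a neighbor in $T$.

Let $B$ be an endblock isomorphic to $K_k$; we may assume that $B\ne D$. Its
cut-vertex has only one neighbor outside $B$, so $D-B$ is connected. Also, $D-B$
contains a non-cut-vertex of $D$, so it sends an edge to $G-D$. Hence $G-B$ is
connected.
\end{proof}

Following~\cite{CFM}, we call a color $\alpha\in L(x)$ \emph{special for $x$} if
$\alpha\notin L(y)$ for some neighbor $y$ of $x$. We call $y$ a \emph{witness}.
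Coloring $x$ with $\alpha$ gives slack to each uncolored witness.

\begin{lem}
\label{two-lem}
Suppose that within each removable clique all lists are equal. Let $\alpha$ be
special for $x$ with witness $y$, and let $\alpha'$ be special for $x'$. If
$\alpha\ne\alpha'$ and $L(x)\ne L(x')$, and $G-x$ contains a $y,x'$-path (possibly
of length 0), then $\LL_{x,\alpha}\cap\LL_{x',\alpha'}\ne\emptyset$.
\end{lem}
\begin{proof}
Let $T:=\{x,x'\}$, color $x$ with $\alpha$ and $x'$ with $\alpha'$, and suppose
that some component $D$ is stuck. We use Lemma~\ref{stuck-lem} throughout. Since
$D$ contains no witness,
\begin{equation}
\label{few-eq}
\text{each vertex of $T$ has at most $k-1$ neighbors in $D$.}
\end{equation}
Since $y\notin D$, the $y,x'$-path avoids $D$. So $x$ and $x'$ lie in one
component of $G-D$, and hence $G-D$ is connected.

Each endblock of $D$ has degree $k-1$ or $k-2$, so its non-cut-vertices send at
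least $\min\{k-1,2(k-2)\}=k-1$ edges to $T$. By~\eqref{few-eq}, at most $2k-2$
edges join $D$ to $T$. So if $D$ is a single block, then it is $K_{k-1}$ or $K_k$.
Otherwise, $D$ has exactly two endblocks, and the non-cut-vertices of each send
exactly $k-1$ edges to $T$. Each endblock is therefore $K_k$, or possibly $K_2$
when $k=3$. All remaining vertices are cut-vertices with degree $k$ in $D$. So the
two endblocks are joined by a path, and this path has no internal vertex, since
$k\ge 3$. In all, we have the following cases.

\textbf{Case 1: $\bm{D}$ is $\bm{K_{k-1}}$.}
Now $x$ and $x'$ are adjacent to all of $D$, and they are leaves of $G-D$. So
$D+x$ and $D+x'$ are both removable cliques. This gives $L(x)=L(x')$, a
contradiction.

\textbf{Case 2: $\bm{D}$ is $\bm{K_k}$, or two copies of $\bm{K_k}$ joined by an
edge, or (when $\bm{k=3}$) a triangle with a pendant edge.}
Let $B$ be any endblock isomorphic to $K_k$. It is removable, so its lists are
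equal. Each non-cut-vertex in $B$ has exactly one neighbor in $T$. Suppose that
one of them, $w$, is adjacent to $x$, and another, $w'$, is adjacent to $x'$.
Since $w'$ has no slack, $\alpha'\in L(w')=L(w)$. Coloring $w$ with $\alpha'$
gives $w'$ slack, and $D-w$ is connected, so $D$ is not stuck.

Thus, all non-cut-vertices in $B$ have the same neighbor in $T$.
By~\eqref{few-eq}, this rules out $K_k$ and the triangle with a pendant edge
(whose leaf is adjacent to both $x$ and $x'$). So $D$ consists of $k$-cliques $B$
and $B'$ joined by an edge $cc'$, where $x$ is adjacent to all of $B-c$ and $x'$
is adjacent to all of $B'-c'$. Since no vertex has slack, $\alpha$ lies in the
common list of $B$, and $\alpha'$ lies in that of $B'$. Color $c$ with $\alpha$
and $c'$ with $\alpha'$. Now every other vertex of $D$ has slack, so again $D$ is
not stuck.
\end{proof}

\section{Proof of Main Theorem}
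\label{main-sec}

Irregular graphs were handled in the introduction. So the Main Theorem follows
from the two theorems of this section.

\begin{thm}
\label{unequal-thm}
If the lists are not all equal, then $G$ is $L$-swappable.
\end{thm}
\begin{proof}
By Lemma~\ref{clique-lem}, we assume that within each removable clique all lists
are equal, so we can use Lemma~\ref{two-lem}. Call an edge $xy$ a \emph{border} if
$L(x)\ne L(y)$. Since $G$ is connected, it has a border. For each border $xy$, let
$\cB_{xy}$ be the set of colorings $\vph$ with $\vph(x)\notin L(y)$ or
$\vph(y)\notin L(x)$. The theorem follows from the next three claims.

\setcounter{clm}{0}
\begin{clm}
Every coloring is equivalent to a member of some $\cB_{xy}$.
\end{clm}
\begin{clmproof}
Suppose that $\vph$ lies in no such set. Then the list of each vertex contains the
colors of all its neighbors. Fix a border $xy$ and $\alpha\in L(x)\setminus L(y)$,
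and consider the $\alpha,\vph(x)$-component containing $x$. Both colors lie in
$L(x)$. They also lie in the list of every other vertex of this component, as one
is used on that vertex and the other on a neighbor. So we can swap on this
component, and the result lies in $\cB_{xy}$.
\end{clmproof}

\begin{clm}
Each $\cB_{xy}$ is nonempty and mixes.
\end{clm}
\begin{clmproof}
Pick any $\alpha\in L(x)\setminus L(y)$ and $\beta\in L(y)\setminus L(x)$.
Lemma~\ref{two-lem}, with $x':=y$, gives a coloring
$\psi\in\LL_{x,\alpha}\cap\LL_{y,\beta}$. Let $R$ be the component of $G-x$
containing $y$; note that $G-R$ is also connected. Given
$\vph\in\LL_{x,\alpha}$, we apply Corollary~\ref{slack-cor} twice. First we fix
the colors on $G-R$, which give $y$ slack, and recolor $R$ to agree with $\psi$.
Next we fix the colors on $R$, which now give $x$ slack, and recolor $G-R$ to
agree with $\psi$. So $\vph$ is equivalent to $\psi$. By symmetry,
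$\LL_{x,\alpha}\cup\LL_{y,\beta}$ mixes. Since $\alpha$ and $\beta$ were
arbitrary, $\cB_{xy}$ mixes.
\end{clmproof}

\begin{clm}
If $xy$ and $x'y'$ are distinct borders, then
$\cB_{xy}\cap\cB_{x'y'}\ne\emptyset$.
\end{clm}
\begin{clmproof}
By symmetry, assume that $y$ is at least as close to $\{x',y'\}$ as $x$ is. Then
$x\notin\{x',y'\}$, and $y$, $x'$, and $y'$ lie in one component of $G-x$. Pick
$\alpha\in L(x)\setminus L(y)$, $\alpha'\in L(x')\setminus L(y')$, and
$\beta'\in L(y')\setminus L(x')$. If $\alpha\ne\alpha'$ and $L(x)\ne L(x')$, then
we apply Lemma~\ref{two-lem} to $x$ and $x'$. Otherwise, either
$\alpha\in L(x)\setminus L(y')$ or $\beta'\in L(y')\setminus L(x)$. In both cases
$\alpha\ne\beta'$ and $L(x)\ne L(y')$, so we apply the lemma to $x$ and $y'$.
\end{clmproof}
\end{proof}

\begin{thm}
\label{equal-thm}
If all lists are equal and $G\notin\{K_{k+1},\prism\}$, then $G$ is
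$L$-swappable.
\end{thm}
\begin{proof}
By Lemma~\ref{equal-clique-lem}, we assume that $G$ has no removable clique. Since
$G\ne K_{k+1}$, no single vertex dominates $G$. Let $C$ be a maximal connected
vertex set that does not dominate $G$. Let $Z$ be the set of vertices outside $C$
with a neighbor in $C$, and let $A:=V(G)\setminus(C\cup Z)$. Both $A$ and $Z$ are
nonempty. Each $z\in Z$ is adjacent to all of $A$, since otherwise we could add
$z$ to $C$. Hence
\begin{equation}
\label{conn-eq}
\text{$G-T$ is connected whenever $T\subseteq A\cup Z$ and $Z\not\subseteq T$.}
\end{equation}

The graph $G[A]$ is $(k-|Z|)$-regular. So $k-|A|\le |Z|-1$, with equality only if
$A$ is a clique. Each vertex of $Z$ has exactly $k-|A|$ neighbors outside $A$, at
least one of them in $C$. Thus, $|Z|\ge 2$. If $|Z|=2$, then equality holds, and
$A$ forms a $k$-clique with either vertex of $Z$. If $|Z|=3$ and $Z$ contains an
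edge, then equality again holds, and $A$ forms a $k$-clique with the ends of that
edge. By~\eqref{conn-eq}, these cliques would be removable. So
\begin{equation}
\label{Z-eq}
\text{either $|Z|\ge 4$ or $Z$ is an independent set of size 3.}
\end{equation}

Fix $v\in A$, and note that $N(v)\subseteq A\cup Z$. By a \emph{pair} we mean two
nonadjacent neighbors of $v$. Some pair exists, since $G\ne K_{k+1}$. For each
pair $\{p,q\}$, let $\cP_{pq}$ be the set of colorings that give $p$ and $q$ the
same color. Every coloring lies in some $\cP_{pq}$, since it uses at most $k-1$
colors on $N(v)$. The constant colorings of $\{p,q\}$ form a linked set, and they
give $v$ slack. Also, $G-\{p,q\}$ is connected, by \eqref{conn-eq}
and~\eqref{Z-eq}. So $\cP_{pq}$ is nonempty and mixes, by
Corollary~\ref{slack-cor}. It remains to show that the union of any two of these
sets mixes. Let $T$ be the union of the two pairs.

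\textbf{Case 1: The pairs are $\bm{\{p,q\}}$ and $\bm{\{p,r\}}$.}
First suppose that $T\ne Z$, so $G-T$ is connected by \eqref{conn-eq}
and~\eqref{Z-eq}. Color $q$ with 1, color $r$ with 2, and color $p$ with either 1
or 2. These two colorings of $T$ differ by a move, and both give $v$ slack. By
Corollary~\ref{slack-cor}, some member of $\cP_{pq}$ is equivalent to some member
of $\cP_{pr}$.

Now suppose that $T=Z$. By~\eqref{Z-eq}, we can color all of $Z$ with 1. This
gives slack to every vertex of $A$. So it extends to a coloring in
$\cP_{pq}\cap\cP_{pr}$, unless $C$ is stuck. Suppose that $C$ is stuck, and apply
Lemma~\ref{stuck-lem}. No vertex of $C$ has two neighbors in $Z$, so each endblock
of $C$ has degree $k-1$. No endblock is $K_k$, since $G-C$ is connected and $G$
has no removable clique. Thus $k=3$, and each endblock is an odd cycle of length
at least 5. The number of edges from $Z$ to $C$ is $3(3-|A|)$, which is 3 or 6.
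But two endblocks would need at least 8 such edges, and if $C$ is a single cycle,
then their number is odd and at least 5. This is a contradiction.

\textbf{Case 2: The pairs are disjoint, say $\bm{\{p,q\}}$ and $\bm{\{r,s\}}$.}
If a vertex of one pair is nonadjacent to a vertex of the other, then these two
vertices form a third pair, and we apply Case~1 twice. So assume that $T$ induces
a 4-cycle. We construct a coloring in $\cP_{pq}\cap\cP_{rs}$.

If $T\ne Z$, then $G-T$ is connected by \eqref{conn-eq} and~\eqref{Z-eq}, since
$T$ has no independent set of size 3. Color $p$ and $q$ with 1, color $r$ and $s$
with 2, and extend using the slack at $v$.

If $T=Z$, then $k\ge 4$. Each vertex of $Z$ has at most 3 neighbors outside $A$,
so it has exactly one in $C$. First color $C$, which is possible because $C$ is
connected and has a vertex of degree less than $k$. At least $k-2\ge 2$ colors are
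now available at both $p$ and $q$, and likewise at both $r$ and $s$. So we can
give one color to $p$ and $q$, and a different color to $r$ and $s$. Every vertex
of $A$ now has slack, so this coloring extends to $G$.
\end{proof}

\end{document}
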